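\documentclass[12pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\DoF}{\mathsf{DoF}}
\newcommand{\SNR}{\mathsf{SNR}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cX}{\mathcal{X}}

\begin{document}

\title{A Short Proof of the Approximate Degrees of Freedom of Cache-Aided Interference Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hachem, Niesen, and Diggavi determined the degrees of freedom (DoF) of a Gaussian interference network with caches at both ends to within a factor of $13.5$.
We give a short, self-contained proof of their theorem and lower the factor to $5$.
The proof covers all numbers of transmitters, receivers, and files, all the cache sizes of the original statement, and arbitrary caching and delivery strategies.
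For achievability, the transmitters send polynomials in the channel coefficients, with even exponents on the coefficients of the intended receivers.
This one rule serves every family of multicast groups, so small libraries need no separate channel coding theorem.
For the converse, we choose a single demand vector greedily and compare the resulting bound with the achievable DoF by completing a square.
No division into memory regimes is needed.
\end{abstract}

\section{Introduction}

Caches help a wireless network in two ways.
At the receivers, they allow one coded transmission to serve several different requests~\cite{mn14}.
At the transmitters, they allow the interference to be shaped~\cite{mn15}.
Hachem, Niesen, and Diggavi~\cite{hnd} showed how the two effects combine.
They found an explicit function $d$ of the system parameters such that the degrees of freedom (DoF) lie between $d$ and $13.5\,d$ whenever the transmitters can jointly store the library.

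Their proof has three substantial parts.
The first is an interference alignment scheme for multicast messages, built on two lemmas from~\cite{cj09}.
The second handles small libraries by appealing to the DoF of the compound X-channel~\cite{ma10,gjw11}.
The third compares $d$ with a cut-set bound in four regimes, using numerically tuned constants.

In this paper we prove the same theorem, with $5$ in place of $13.5$ (Theorem~\ref{thm:main}), using only textbook information theory.
We keep the separation into a physical layer and a network layer from~\cite{hnd}.
Three observations shorten the rest.
\begin{enumerate}
\item
\emph{Parity separates the desired signals.}
We precode with monomials in the channel coefficients, giving even exponents to the coefficients of the intended receivers.
An intended receiver then identifies the sender of a monomial from its one odd exponent among those coefficients.
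All transmitters use the same explicit precoder, without random beamforming vectors, and the multicast groups may be arbitrary.
This replaces both of the first two parts above.

\item
\emph{One greedy demand vector suffices.}
We let the users choose in turn, each requesting the file about which the caches and files revealed so far say the least.
The converse then follows from the chain rule.

\item
\emph{One parameter governs the gap.}
The quantity $m$ that appears in the formula for $d$ is such that each cache and each file is at most a $1/m$ fraction of the library.
The greedy bound for $s$ users is therefore at least $s-s^2/m$, and the choice $s\approx m/2$ works for all parameters.
\end{enumerate}

\subsection*{Related Work}

Coded caching was introduced by Maddah-Ali and Niesen~\cite{mn14}, and our network layer is their scheme as adapted in~\cite{hnd}.
Besides~\cite{hnd}, interference networks with caches at both ends were studied in~\cite{nma17}, for one-shot linear delivery, and by Xu, Tao, and Liu~\cite{xtl17}.
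In the range of transmitter memory considered here, the scheme of~\cite{xtl17} is within a factor of $12$ of optimal, and within $2$ if there are at least as many transmitters as receivers.
That work assumes at least as many files as users and excludes coding across files during placement.

Precoding with monomials in the channel coefficients is due to Cadambe and Jafar~\cite{cj08,cj09}, as is the generic invertibility argument that we reprove in Section~\ref{sec:alignment}.
Monomials play the same role in real interference alignment~\cite{mgmk14}.
The method was extended to compound channels in~\cite{ma10,gjw11} and to general multicast demands in~\cite{krwy12}.
Our contribution on this side is the choice of exponents, which we have not seen elsewhere.

For the noiseless shared link, the factor $12$ of~\cite{mn14} was reduced to $4.7$ in~\cite{wlg16}, to $4$ in~\cite{gr17}, to $2.315$ in~\cite{wbw18}, and to $2.00884$ in~\cite{yma19}.
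The last two works are the closest to our converse.
The idea of revealing caches and requested files one user at a time comes from them; see in particular~\cite[Lemma~1]{wbw18}.
They average over demand vectors and obtain sharper bounds than ours, followed by a much longer analysis of the gap.
We instead choose the demands greedily and weaken the bound until the gap can be read off.

\subsection*{Organization}

Section~\ref{sec:setting} describes the model, and Section~\ref{sec:results} states the theorem.
Section~\ref{sec:separation} reduces achievability to a multicast problem, which Section~\ref{sec:alignment} solves.
Section~\ref{sec:converse} proves the converse, and Section~\ref{sec:discussion} comments on the constant.
The Appendix recalls the proof of the standard MIMO bound.

\section{Problem Setting}
\label{sec:setting}

We use the model of~\cite{hnd}.
Write $[K]=\{1,\dots,K\}$, and take logarithms to base two.
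The library $W=(W_1,\dots,W_N)$ consists of independent, uniformly distributed files of $F$ bits.
There are $K_t$ transmitters and $K_r$ receivers, also called users.

In the \emph{placement phase}, each transmitter stores $M_tF$ bits and each receiver stores $M_rF$ bits.
These may be arbitrary functions of the library.
We denote the cache of receiver $i$ by $Q_i$ and put $\mu=M_r/N$.

In the \emph{delivery phase}, user $i$ requests $W_{u_i}$, and the demand vector $\mathbf u\in[N]^{K_r}$ is announced.
At each time $t\in[T]$, receiver $i$ observes
\[
y_i(t)=\sum_{j=1}^{K_t}h_{ij}(t)\,x_j(t)+z_i(t).
\]
The $z_i(t)$ are independent standard Gaussian variables.
The real coefficients $h_{ij}(t)$ are drawn independently from a continuous distribution with $\E\log(1+h_{ij}(t)^2)<\infty$, and are known to all nodes.%
\footnote{Channel knowledge and the moment condition are implicit in~\cite{hnd}.
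Without the moment condition, a single link already has infinite capacity.
Our scheme uses only the current coefficients at the transmitters, while our converse allows all coefficients to be known from the start of the delivery phase.}
The input of transmitter $j$ is a function of its cache, the demands, and the channel coefficients, and it satisfies $\frac1T\sum_t x_j(t)^2\le\SNR$.
Each user decodes from its cache and its channel output.

A rate $R$ is \emph{achievable} if there are codes with $T\to\infty$ and $F/T\to R$ whose error probability vanishes for every demand vector.
With $R^\star(\SNR)$ the supremum of the achievable rates,
\[
\DoF=\lim_{\SNR\to\infty}\frac{R^\star(\SNR)}{\frac12\log\SNR}.
\]
All our bounds hold for both the lower and the upper limit.
In constructing codes, we take $F$ to be a multiple of a suitable fixed integer, so that files split evenly.

\section{Main Result}
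\label{sec:results}

For $\kappa\in\{0,1,\dots,K_r\}$, let
\begin{equation}
\label{eq:corner}
m_\kappa=\min\Bigl\{\frac{K_r}{\kappa+1},\,N\Bigr\},
\qquad
\delta_\kappa=\Bigl(1-\frac{\kappa}{K_r}\Bigr)\frac{K_t-1+m_\kappa}{K_t}.
\end{equation}
As in~\cite{hnd}, define $d$ by letting $1/d$, as a function of $\mu\in[0,1]$, be the lower convex envelope of the points $(\kappa/K_r,\delta_\kappa)$.

\begin{theorem}
\label{thm:main}
For all $N,K_t,K_r\ge1$, $M_t\in[N/K_t,N]$, and $M_r\in[0,N]$,
\[
d\le\DoF\le5\,d.
\]
\end{theorem}

With $13.5$ in place of $5$, this is~\cite[Theorem~1]{hnd}.%
\footnote{One can also read the definition in~\cite{hnd} as setting $1/d=\delta_\kappa$ at $\mu=\kappa/K_r$, even if this point lies above the envelope.
The proof covers this reading too: the lower bound only becomes weaker, and~\eqref{eq:chord} still holds.}
When $M_r=N$, nothing needs to be sent and both $d$ and $\DoF$ are infinite.
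We assume $\mu<1$ from now on.

\section{Separation Architecture}
\label{sec:separation}

The two layers communicate through multicast messages.
Let $\cS_1,\dots,\cS_g\subseteq[K_r]$ be groups of receivers, with each receiver belonging to at most $r$ of them.
For each $p\in[g]$, every transmitter $j$ has a message $V_{pj}$ that all receivers in $\cS_p$ must decode.
We call this a \emph{$(g,r)$ message set}.
The groups may overlap, have different sizes, or be empty.

\subsection{Physical Layer}

\begin{theorem}
\label{thm:phy}
Every $(g,r)$ message set can be delivered at a common rate per message of
\[
\frac{1-o(1)}{g+(K_t-1)r}\cdot\frac12\log\SNR
\qquad\text{as }\SNR\to\infty.
\]
The error probability vanishes with the block length, uniformly over the values of the messages.
\end{theorem}

The denominator says that a receiver spends $K_t$ dimensions on each group that contains it and one dimension on each other group.
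The proof is in Section~\ref{sec:alignment}.

\subsection{Network Layer}

\begin{lemma}
\label{lem:net}
Let $M_t\ge N/K_t$ and $\mu=\kappa/K_r$, with $\kappa\in\{0,\dots,K_r-1\}$.
There is a placement under which every demand vector can be served by a $(g,r)$ message set with $\ell F$ bits per message, where $g$, $r$, and $\ell$ do not depend on the demands and satisfy
\[
K_t\,r\,\ell=1-\mu,\qquad g=m_\kappa\,r.
\]
\end{lemma}

\begin{IEEEproof}
Split each file $W_n$ into $K_t$ equal parts $W_n^j$, and let transmitter $j$ store $W_1^j,\dots,W_N^j$.

If $m_\kappa=K_r/(\kappa+1)$, we use the scheme of~\cite{mn14}.
Split $W_n^j$ into equal pieces $W_n^{j,\cT}$, indexed by the $\kappa$-subsets $\cT$ of $[K_r]$.
Receiver $i$ stores the pieces with $i\in\cT$, which form a fraction $\mu$ of the library.
The groups are the $(\kappa+1)$-subsets of $[K_r]$, and
\[
V_{pj}=\bigoplus_{i\in\cS_p}W_{u_i}^{j,\cS_p\setminus\{i\}}.
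\]
Receiver $i\in\cS_p$ has cached every summand but its own.
Letting $p$ and $j$ vary, it obtains all the pieces of $W_{u_i}$ that it lacks.
Here $g=\binom{K_r}{\kappa+1}$, $r=\binom{K_r-1}{\kappa}$, and $1/\ell=K_t\binom{K_r}{\kappa}$.

If $m_\kappa=N$, every receiver stores the first $\mu$ fraction of every $W_n^j$.
The groups are $\cS_n=\{i:u_i=n\}$, and $V_{nj}$ is the remainder of $W_n^j$.
Here $g=N$, $r=1$, and $\ell=(1-\mu)/K_t$.
\end{IEEEproof}

\subsection{Achievable End-to-End DoF}

Send the messages of Lemma~\ref{lem:net} using Theorem~\ref{thm:phy}.
There are finitely many demand vectors, so one rate serves them all.
At $\mu=\kappa/K_r$, the delivery time in units of $F/(\frac12\log\SNR)$ tends to
\[
\ell\,\bigl(g+(K_t-1)r\bigr)=r\ell\,(m_\kappa+K_t-1)=\delta_\kappa.
\]
For $\kappa=K_r$ it is $0=\delta_{K_r}$.

Every point of the envelope is a convex combination of two points $(\kappa/K_r,\delta_\kappa)$.
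Split each file in the corresponding proportions, rounding down the part assigned the larger $\kappa$, and run the two schemes one after the other.
Cache contents and delivery times add, so $1/\DoF\le1/d$.
This is the lower bound in Theorem~\ref{thm:main}.

\section{The Multicast X-Channel}
\label{sec:alignment}

We now prove Theorem~\ref{thm:phy}.
Each transmitter encodes its symbols as the coefficients of a polynomial in the $h_{ij}$.
Each receiver then sees noisy values of another polynomial, which it interpolates.

\begin{example}
Let $K_t=K_r=2$, and consider the group $\{1\}$.
The transmitters send polynomials $f_1$ and $f_2$ of degree less than $L$ in each of $h_{11}^2,h_{12}^2,h_{21},h_{22}$.
Receiver $1$ sees $h_{11}f_1+h_{12}f_2$.
The terms that are odd in $h_{11}$ give $f_1$, and those that are odd in $h_{12}$ give $f_2$.
Receiver $2$ sees $h_{21}f_1+h_{22}f_2$, which has at most $(L+1)^4$ terms.
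For large $L$, this is barely more than the $L^4$ terms of $f_1$ alone.
\end{example}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:phy}]
Fix an integer $L\ge1$, and let $\Gamma=K_tK_r$.
For a $K_r\times K_t$ array $\alpha$ of nonnegative integers, write $h^\alpha=\prod_{i,j}h_{ij}^{\alpha_{ij}}$.
Let $e_{ij}$ be the array with a one in position $(i,j)$ and zeros elsewhere.

\emph{Precoding.}
For $p\in[g]$, let $\cA_p$ be the set of the $L^\Gamma$ arrays $\alpha$ such that, for all $i$ and $j$,
\[
\alpha_{ij}-2pL\in
\begin{cases}
\{0,2,4,\dots,2L-2\}, & i\in\cS_p,\\
\{0,1,2,\dots,L-1\}, & i\notin\cS_p.
\end{cases}
\]
Given symbols $v_{pj\alpha}\in[-\sqrt{\SNR},\sqrt{\SNR}]$, transmitter $j$ sends
\[
x_j=\frac1\lambda\sum_{p=1}^g\sum_{\alpha\in\cA_p}v_{pj\alpha}\,h^\alpha,
\qquad\text{where}\quad
\lambda=1+\sum_{p=1}^g\sum_{\alpha\in\cA_p}|h^\alpha|,
\]
and where $h$ is the current channel matrix.
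Then $x_j^2\le\SNR$, and receiver $i$ can form
\begin{equation}
\label{eq:received}
\lambda y_i=\sum_{p=1}^g\sum_{j=1}^{K_t}\sum_{\alpha\in\cA_p}v_{pj\alpha}\,h^{\alpha+e_{ij}}+\lambda z_i.
\end{equation}

\emph{Alignment.}
Fix a receiver $i$, and consider the arrays $\alpha+e_{ij}$ in~\eqref{eq:received}.
\begin{itemize}
\item
For $\alpha\in\cA_p$, all entries lie in $[2pL,\,2(p+1)L)$.
Hence different groups produce different monomials.
\item
If $i\in\cS_p$, row $i$ of $\alpha+e_{ij}$ has exactly one odd entry, in column $j$.
The array therefore determines $j$, and then $\alpha$.
Group $p$ produces $K_tL^\Gamma$ monomials, each multiplied by a single desired symbol.
\item
If $i\notin\cS_p$, each entry takes at most $L+1$ values as $j$ and $\alpha$ vary.
Group $p$ produces at most $(L+1)^\Gamma$ monomials.
\end{itemize}
Thus~\eqref{eq:received} involves distinct monomials $h^{\beta_1},\dots,h^{\beta_b}$, where
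\[
b\le B:=\bigl(g+(K_t-1)r\bigr)(L+1)^\Gamma,
\]
and every symbol that receiver $i$ wants is the coefficient of one of them.

\emph{Decodability.}
Hold the symbols fixed for a block of $B$ time slots.
In the first $b$ slots, receiver $i$ obtains $b$ noisy linear equations in the $b$ coefficients, with matrix $\Psi=[h(t)^{\beta_k}]_{t,k\in[b]}$.
In the expansion
\[
\det\Psi=\sum_\pi\operatorname{sgn}(\pi)\prod_{t=1}^b h(t)^{\beta_{\pi(t)}},
\]
different permutations give different monomials, so $\det\Psi$ is a nonzero polynomial in the channel coefficients.
A nonzero polynomial in independent continuous random variables is almost surely nonzero, by induction on the number of variables.
The receiver can therefore apply $\Psi^{-1}$.
It obtains each desired symbol $v$ as $v+\zeta$, where $\zeta$ is an entry of $\Psi^{-1}(\lambda(t)z_i(t))_{t\in[b]}$.
This error is almost surely finite, is independent and identically distributed from block to block, and depends neither on the symbols nor on $\SNR$.

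\emph{Coding.}
Fix $\varepsilon\in(0,\frac12)$.
Choose $c>0$ such that $\Pr(|\zeta|\ge c)<\varepsilon$ for each of the finitely many errors $\zeta$, over all receivers.
Let $\cX$ be the set of multiples of $2c$ in $[-\sqrt{\SNR},\sqrt{\SNR}]$.
Its size is $q\ge\sqrt{\SNR}/(2c)$, and rounding $v+\zeta$ to $\cX$ recovers $v\in\cX$ whenever $|\zeta|<c$.

Take a maximal code in $\cX^J$ with Hamming distances greater than $2\varepsilon J$.
The balls of radius $2\varepsilon J$ around its words cover $\cX^J$, and each has at most $2^Jq^{2\varepsilon J}$ elements.
The code thus has at least $2^{-J}q^{(1-2\varepsilon)J}$ words, and it corrects $\varepsilon J$ errors.

Cut $V_{pj}$ into $L^\Gamma$ pieces, one for each $\alpha\in\cA_p$.
Encode each piece with this code, and use the $J$ letters as the values of $v_{pj\alpha}$ in $J$ successive blocks.
By the law of large numbers, with probability tending to one as $J\to\infty$, every error sequence has at most $\varepsilon J$ terms with $|\zeta|\ge c$.
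On this event all receivers decode correctly, whatever the messages are.
The rate per message is
\[
\frac{L^\Gamma}{B}\bigl((1-2\varepsilon)\log q-1\bigr)
\ge\Bigl(\frac{L}{L+1}\Bigr)^{\Gamma}\frac{1-2\varepsilon}{g+(K_t-1)r}\cdot\frac12\log\SNR-O(1),
\]
where the $O(1)$ term does not depend on $\SNR$.
Since $L$ and $\varepsilon$ are arbitrary, the theorem follows.
\end{IEEEproof}

\section{Order-Optimality of the Separation Architecture}
\label{sec:converse}

The upper bound in Theorem~\ref{thm:main} comes from the following lemma, which we prove at the end of the section.

\begin{lemma}
\label{lem:converse}
For every $M_t$ and every $s\in[K_r]$,
\[
\frac{\min\{s,K_t\}}{\DoF}\ge\sum_{k=1}^s\Bigl(1-k\mu-\frac{k-1}{N}\Bigr).
\]
\end{lemma}

Let $\kappa=\lfloor K_r\mu\rfloor$ and $m=m_\kappa$.
Since $\kappa\le K_r-1$ and $\mu<(\kappa+1)/K_r$, definition~\eqref{eq:corner} gives
\[
1\le m\le K_r,\qquad\mu\le\frac1m,\qquad\frac1N\le\frac1m.
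\]
The convex envelope lies below the chord from $(\kappa/K_r,\delta_\kappa)$ to $(1,0)$, so
\begin{equation}
\label{eq:chord}
\frac1d\le(1-\mu)\,\frac{K_t-1+m}{K_t}\le(1-\mu)+\frac{m-1}{K_t}.
\end{equation}
By Lemma~\ref{lem:converse} with $s=1$, the first term on the right is at most $1/\DoF$.
For the second term, take $s=\lfloor(m+1)/2\rfloor$.
Then $s\in[K_r]$ and $|m-2s|\le1$, and the lemma gives
\[
\frac{K_t}{\DoF}
\ge\sum_{k=1}^s\Bigl(1-\frac{2k-1}{m}\Bigr)
=s-\frac{s^2}{m}
=\frac{m^2-(m-2s)^2}{4m}
\ge\frac{m-1}{4}.
\]
So the second term is at most $4/\DoF$.
Hence $1/d\le5/\DoF$, which proves Theorem~\ref{thm:main}.

\begin{IEEEproof}[Proof of Lemma~\ref{lem:converse}]
Fix a code whose error probability is at most $\varepsilon$ for every user and every demand vector.
We choose $u_1,\dots,u_s$ in turn.
Given $u_1,\dots,u_{k-1}$, let
\[
Z_k=(Q_1,\dots,Q_k,\,W_{u_1},\dots,W_{u_{k-1}}).
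\]
This is well defined because the caches do not depend on the demands.
Since the files are independent,
\[
\sum_{n=1}^N I(W_n;Z_k)\le I(W;Z_k)\le H(Z_k)\le(kM_r+k-1)F.
\]
We can therefore choose $u_k$ with
\begin{equation}
\label{eq:greedy}
I(W_{u_k};Z_k)\le\Bigl(k\mu+\frac{k-1}{N}\Bigr)F.
\end{equation}
The demands need not be distinct, and those of the remaining users are arbitrary.

Run the delivery phase for this demand vector.
Let $Y$ consist of the outputs of receivers $1,\dots,s$ together with all the channel coefficients.
User $k\le s$ decodes $W_{u_k}$ from $Q_k$ and $Y$, so Fano's inequality gives $H(W_{u_k}\mid Z_k,Y)\le1+\varepsilon F$.
Then
\begin{align*}
I(W;Y)
&\overset{(a)}{\ge}I(Q_1,W_{u_1},\dots,Q_s,W_{u_s};Y)\\
&\overset{(b)}{\ge}\sum_{k=1}^s I(W_{u_k};Y\mid Z_k)\\
&=\sum_{k=1}^s\bigl(F-I(W_{u_k};Z_k)-H(W_{u_k}\mid Z_k,Y)\bigr)\\
&\overset{(c)}{\ge}F\sum_{k=1}^s\Bigl(1-k\mu-\frac{k-1}{N}\Bigr)-s(1+\varepsilon F).
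\end{align*}
Here $(a)$ holds because caches and files are functions of $W$, $(b)$ is the chain rule with the terms for the $Q_k$ dropped, and $(c)$ uses~\eqref{eq:greedy} and Fano's inequality.

On the other hand, the capacity bound for a MIMO channel with $K_t$ inputs and $s$ outputs (see the Appendix) gives
\begin{equation}
\label{eq:mimo}
I(W;Y)\le\frac T2\min\{s,K_t\}\bigl(\log(1+K_t\SNR)+C\bigr),
\end{equation}
where $C<\infty$ depends neither on the code nor on $\SNR$.
Combine the two bounds, divide by $T$, and let $T\to\infty$ and $\varepsilon\to0$.
Dividing by $\frac12\log\SNR$ and letting $\SNR\to\infty$ gives the lemma.
\end{IEEEproof}

\section{Discussion}
\label{sec:discussion}

The conclusions drawn in~\cite{hnd} carry over with the smaller constant.
Separating the two layers costs at most a factor of $5$, and transmitter memory beyond $N/K_t$ gains at most a factor of $5$.
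We have not reproved the two side results of~\cite{hnd}, namely the converse for the multicast X-channel and the improved $2\times2$ scheme, since the main theorem does not use them.

The constant in Theorem~\ref{thm:main} cannot be smaller than $2$.
For $K_t=K_r=K\le N$, $M_t=N$, and $M_r=0$, zero-forcing achieves $\DoF=1$, whereas $d=K/(2K-1)$.
We do not claim that $5$ is best possible.
The finer shared-link estimates of~\cite{wbw18,yma19} should reduce it, at the price of a longer proof.

\appendix[Proof of the MIMO Bound~\eqref{eq:mimo}]

Let $\rho=\min\{s,K_t\}$.
Condition on the collection $\mathbf h$ of all channel coefficients, which is independent of $W$.
Put $G_t=\sum_{i,j}h_{ij}(t)^2$ and $P_t=\E\bigl[\sum_jx_j(t)^2\mid\mathbf h\bigr]$.

The noiseless part of $(y_1(t),\dots,y_s(t))$ lies in a $\rho$-dimensional subspace determined by $\mathbf h$.
In an orthonormal basis adapted to this subspace, the noise is still standard Gaussian and $s-\rho$ coordinates are pure noise.
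Each of the other $\rho$ coordinates has conditional second moment at most $1+G_tP_t$, by the Cauchy--Schwarz inequality.
Since the Gaussian distribution maximizes entropy for a given second moment,
\[
I(W;Y)\le\frac\rho2\sum_{t=1}^T\E\log(1+G_tP_t)
\le\frac\rho2\sum_{t=1}^T\E\bigl[\log(1+P_t)+\log(1+G_t)\bigr].
\]
The power constraint gives $\frac1T\sum_tP_t\le K_t\SNR$.
By concavity of the logarithm, \eqref{eq:mimo} holds with $C=\E\log(1+G_1)$, which is finite because $1+G_1\le\prod_{i,j}(1+h_{ij}(1)^2)$.

\end{document}
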